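\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}

\begin{document}

\title[K-unstable fibers and the CM degree]{A sharp bound on the K-unstable fibers in a family of Fano varieties}
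\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp quantitative form of the openness of K-semistability over a projective curve: a weighted sum of the defects $\delta^{-1}-1$ of the K-unstable fibers is at most the normalized CM degree. The main step is an extension theorem for arbitrary divisorial valuations on a fiber. It also gives a sharp lower bound for the normalized volume of a fiber in terms of that of the total space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is algebraically closed and has characteristic zero.
\smallskip

K-semistability is a Zariski open condition in families of log Fano pairs \cite{BLX22,Xu20}. Blum, Liu and Xu derive this from the constructibility of $\min\{\delta,1\}$, where $\delta$ is the stability threshold. So a family over a curve with K-semistable general fiber has finitely many K-unstable fibers. Their argument rests on the boundedness of complements. It does not say how many such fibers there are, or how unstable they can be.

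Over a projective curve, the basic numerical invariant of the family is the degree of the CM line bundle, which is nonnegative when the general fiber is K-semistable \cite{CP21,XZ20}. The purpose of this paper is to show that this degree bounds the total instability of the special fibers, by an inequality that is optimal and whose constants do not involve the dimension.

\subsection{Main theorems}
Let $f\colon (X,\Delta)\to C$ be a $\Q$-Gorenstein family of $n$-dimensional log Fano pairs of volume $V$ over a smooth projective curve. Its \emph{normalized CM degree} is
\[
\lambda(f):=-\frac{(-K_{X/C}-\Delta)^{n+1}}{(n+1)V}.
\]
To a closed point $b\in C$ we attach a number $\gamma_b\in(0,1]$, which measures the singularities of the family along $X_b$. For a log resolution $\mu$ of $(X,\Delta+X_b)$ over a neighborhood of $b$, set
\[
\gamma(\mu):=\min\Big\{1,\ \min_F\frac{A_{X,\Delta+X_b}(F)}{\ord_F(X_b)}\Big\},
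\]
where $F$ runs through the $\mu$-exceptional prime divisors lying over $b$. Then $\gamma_b:=\sup_\mu\gamma(\mu)$. Any single resolution gives a lower bound for $\gamma_b$, and $\gamma_b=1$ if the family has a fiberwise log resolution near $b$.

\begin{thm}\label{t-main}
If the geometric generic fiber of $f$ is K-semistable, then
\[
\sum_{b}\gamma_b\left(\frac{1}{\delta(X_b,\Delta_b)}-1\right)\le\lambda(f),
\]
where the sum runs through the points $b\in C$ with K-unstable fiber.
\end{thm}

Equality holds for Lefschetz pencils of quadric surfaces and quadric threefolds, and for the degeneration of $\bP^2$ to $\bP(1,1,4)$. The last example also shows that the weights $\gamma_b$ cannot be dropped. There are cases of equality with $\gamma_b=1$ in every dimension $n\ge3$; see Section~\ref{ss-equality}.

For smooth fibers the weights disappear.

\begin{cor}\label{c-smooth}
In Theorem~\ref{t-main}, assume that $\Delta=0$. Then
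\[
\sum_{X_b\ \mathrm{smooth},\ \delta(X_b)<1}\left(\frac1{\delta(X_b)}-1\right)\le\lambda(f).
\]
In particular, every smooth fiber has $\delta(X_b)\ge(1+\lambda(f))^{-1}$, and at most $c(n)\lambda(f)$ smooth fibers are K-unstable, where $c(n)$ depends only on $n$.
\end{cor}

The klt Fano degenerations of a K-semistable Fano variety are in general unbounded, as the degenerations $\bP(a^2,b^2,c^2)$ of $\bP^2$ show. Theorem~\ref{t-main} identifies a quantity that must tend to infinity when this happens.

\begin{cor}\label{c-bounded}
In Theorem~\ref{t-main}, every fiber satisfies
\[
\delta(X_b,\Delta_b)\ge\frac{\gamma_b}{\gamma_b+\lambda(f)}.
\]
For fixed $n$ and $V_0,\Lambda>0$, the $\Q$-Fano varieties occurring as such a fiber with $\Delta=0$, $V\ge V_0$ and $\lambda(f)/\gamma_b\le\Lambda$ form a bounded family.
\end{cor}

For a compactified special test configuration, $\lambda(f)$ is the generalized Futaki invariant, suitably normalized. Thus the first assertion is a quantitative version of a result in \cite{LWX21}: a special degeneration of a K-semistable pair with zero Futaki invariant is K-semistable. Theorem~\ref{t-general} below also treats families whose general fiber is K-unstable.

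These statements come from the following extension theorem.

\begin{thm}\label{t-extension}
Let $f\colon(X,\Delta)\to C$ be a $\Q$-Gorenstein family of log Fano pairs over a smooth curve. Let $E$ be a prime divisor over a fiber $X_b$, and let $\rho>A_{X_b,\Delta_b}(E)/\gamma_b$ be rational. After shrinking $C$ around $b$, there is a divisorial valuation $u$ on $X$ such that
\begin{enumerate}
\item $u(X_b)=\rho$ and $A_{X,\Delta+X_b}(u)=A_{X_b,\Delta_b}(E)$;
\item for every $f$-nef line bundle $L$, every nonzero $\bar s\in H^0(X_b,L|_{X_b})$ has a lift $s\in H^0(X,L)$ with $u(s)=\ord_E(\bar s)$.
\end{enumerate}
\end{thm}

For one section, (2) is obvious when $\rho$ is large. The point is that one explicit $\rho$ works for all sections of all degrees. The divisor $E$ is arbitrary: it need not be an lc place of a complement, and its graded ring need not be finitely generated. Theorem~\ref{t-lift} is a version without the Fano hypothesis.

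\begin{rem}
The closest earlier results concern the sign and the minimization of the CM degree \cite{CP21,XZ20,Hat22}, and the relative stability theory of \cite{BLXZ25}. A bound for the number of non-reduced fibers is given in \cite{CP21b}. We know of no earlier explicit bound for the stability thresholds of the fibers in terms of the CM degree.

Theorem~\ref{t-main} refines the openness theorem but does not replace it, since summability alone does not give finiteness. We do not know whether Corollary~\ref{c-smooth} is optimal. Nor do these results settle the K-stability of all smooth members of a given family, such as the conjecture for Fano complete intersections recalled in \cite{CDG26}.
\end{rem}

\subsection{Outline of the proof}
Take a log resolution $Y\to X$, and let $S=(x_0=0)$ be the strict transform of $X_b$. Expanding functions in powers of $x_0$ and giving $x_0$ the weight $\varphi$, we extend $\ord_E$ to a valuation $u_\varphi$. A given lift of $\bar s$ has the required value for $\varphi\gg0$. As $\varphi$ decreases, terms divisible by $x_0$ enter its initial form. A polynomial in the Euler operator $x_0\partial_{x_0}$ would remove those terms, but this operator is defined only locally.

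Two local Euler operators differ by a logarithmic vector field vanishing along $S$. Hence the local derivatives of a section $s$ differ by a cocycle in a multiplier ideal built from $s$ itself and from $(1+\gamma)X_b$, where $\gamma<\gamma_b$. Kawamata--Viehweg vanishing corrects them to a global section. The correction does not affect the initial form as long as $\gamma\,u_\varphi(X_b)>A_{X_b,\Delta_b}(E)$. This proves Theorem~\ref{t-extension}.

For Theorem~\ref{t-main}, we use the lifts to enlarge the bundles $f_*\cO_X(-m(K_{X/C}+\Delta))$ at all unstable fibers simultaneously. The Harder--Narasimhan filtration of the enlarged bundle gives a divisor of small degree that is of basis type on the generic fiber. We then apply the canonical bundle formula.

This last step adapts the proofs of the nonnegativity of the CM degree in \cite{CP21,XZ20}. The first step also draws on known ideas. Differentiating sections in the direction of a parameter goes back to \cite{EKL95}, and extending sections by multiplier ideals to \cite{Siu98}. Lemma~\ref{l-loss} is a logarithmic form of the inclusion of the Jacobian ideal in a multiplier ideal \cite{ELSV04}. When $X$ is smooth and $\Delta=0$, the ratios defining $\gamma(\mu)$, increased by one, are those in the lower bound for the minimal exponent in \cite{MP20}.

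\subsection{Appendix}
In Appendix~\ref{s-local} we apply the extension theorem to germs. This gives a local counterpart of Corollary~\ref{c-bounded} for the normalized volume of \cite{Li18}.

\begin{thm}\label{t-local}
Let $x\in(X,\Delta)$ be a klt singularity of dimension $n+1$. Let $X_0\ni x$ be a prime Cartier divisor such that $(X,\Delta+X_0)$ is plt, and set $\Delta_0=\Delta|_{X_0}$. Define $\gamma_x$ as above, using log resolutions of neighborhoods of $x$. Then
\[
\hvol(x,X_0,\Delta_0)\ge\frac{\gamma_x^{\,n}}{(1+\gamma_x)^{n+1}}\,\hvol(x,X,\Delta).
\]
\end{thm}

\section{Preliminaries}

\subsection{Conventions}
Our terminology for singularities of pairs is that of \cite{KM98}. A \emph{divisorial valuation} is a positive rational multiple of $\ord_F$, for a prime divisor $F$ over the variety. We write $A_{X,\Delta}$ for the log discrepancy, and allow $\Delta$ to have negative coefficients in this notation. If $D$ is $\Q$-Cartier, then $A_{X,\Delta+D}(u)=A_{X,\Delta}(u)-u(D)$. Log resolutions are projective.

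\subsection{Families of pairs}
Let $C$ be a smooth curve. A \emph{$\Q$-Gorenstein family of log Fano pairs} $f\colon(X,\Delta)\to C$ consists of a flat projective morphism with normal connected fibers and an effective $\Q$-divisor $\Delta$ containing no fiber, such that $K_{X/C}+\Delta$ is $\Q$-Cartier and every $(X_b,\Delta_b)$ is klt with $-K_{X_b}-\Delta_b$ ample. By inversion of adjunction \cite[Theorem 5.50]{KM98}, $(X,\Delta)$ is klt and each $(X,\Delta+X_b)$ is plt.

\subsection{Invariants associated to log Fano pairs}
Let $(X,\Delta)$ be an $n$-dimensional log Fano pair and $M=-K_X-\Delta$. Let $m>0$ be sufficiently divisible and $N_m=h^0(X,mM)$. A $\Q$-divisor is of \emph{$m$-basis type} if it equals $\frac1{mN_m}\sum_j\dv(s_j)$ for a basis $(s_j)$ of $H^0(X,mM)$. Let $\delta_m(X,\Delta)$ be the infimum of the log canonical thresholds of these divisors \cite{FO18}. For a prime divisor $E$ over $X$, let $S_m(E)$ be the maximum of $\ord_E$ on them. By \cite{BJ20},
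\[
\lim_{m}S_m(E)=S(E):=\frac1{(M^n)}\int_0^\infty\vol(M-xE)\,dx
\]
and
\begin{equation}\label{e-delta}
\delta(X,\Delta):=\lim_m\delta_m(X,\Delta)=\inf_E\frac{A_{X,\Delta}(E)}{S(E)}.
\end{equation}
The pair is K-semistable exactly when $\delta(X,\Delta)\ge1$ \cite{Fuj19,Li17,FO18,BJ20}.

\subsection{Vanishing and positivity}
We need Nadel vanishing on an intermediate birational model.

\begin{lem}\label{l-vanishing}
Let $(X,\Delta)$ be a pair with $X$ projective over an affine variety $Z$, and let $\mu\colon Y\to X$ be a log resolution. Let $\Gamma$ be a $\Q$-Cartier $\Q$-divisor and $L$ a line bundle on $X$ such that $L-K_X-\Delta-\Gamma$ is ample over $Z$. For $U\subset Y$ open, let $\cI(U)$ consist of the rational functions $g$ with
\[
\ord_F(g)+A_{X,\Delta}(F)>\ord_F(\Gamma)\quad\text{for all prime divisors $F$ over $U$.}
\]
Then $\cI$ is coherent and $H^1(Y,\cI\otimes\mu^*L)=0$.
\end{lem}

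\begin{proof}
Choose $\pi\colon W\to Y$ such that $\nu=\mu\pi$ is a log resolution of $(X,\Delta)$ and $\Gamma$. Set $R=\lceil K_W-\nu^*(K_X+\Delta+\Gamma)\rceil$. As for multiplier ideals, it suffices to test the inequalities on the divisors of $W$, so $\cI=\pi_*\cO_W(R)$. The relative Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM87} gives $H^1(W,R+\nu^*L)=0$. By the Leray spectral sequence, $H^1(Y,\cI\otimes\mu^*L)$ injects into this group.
\end{proof}

We also use the nonnegativity of the moduli part in the canonical bundle formula.

\begin{thm}[{\cite{Kaw98}, \cite{Amb04}, \cite[Theorem 8.5.1]{Kol07}}]\label{t-cbf}
Let $f\colon X\to C$ be a surjective morphism with connected fibers from a normal projective variety to a smooth projective curve. Let $B$ be a $\Q$-divisor with $K_{X/C}+B\sim_\Q f^*Q$ for a $\Q$-divisor $Q$ on $C$. Assume that, over the generic point of $C$, $B$ is effective and $(X,B)$ is klt. For $c\in C$, let $\tau_c$ be the largest real number $\tau$ such that $(X,B+\tau X_c)$ is sub-lc near $X_c$. Then $\tau_c=1$ for all but finitely many $c$, and
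\[
\deg Q\ge\sum_{c\in C}(1-\tau_c).
\]
\end{thm}

The vertical part of $B$ is not required to be effective.

\section{Extension of valuations}

\subsection{Statement}
The following setting covers both families and germs.

\begin{setup}\label{setup}
Let $(X,\Delta)$ be a klt pair of dimension $n+1$, with $X$ projective over an affine variety $Z$. Let $t\in H^0(X,\cO_X)$ be such that $X_0=\dv(t)$ is a prime divisor and $(X,\Delta+X_0)$ is plt. Then $X_0$ is normal, and $(X_0,\Delta_0)$ is klt for $\Delta_0=\Delta|_{X_0}$.
\end{setup}

Let $\mu\colon Y\to X$ be a log resolution of $(X,\Delta+X_0)$, and let $S$ be the strict transform of $X_0$. Let $G=S+\sum_iG_i$ be the reduced snc divisor formed by $S$, the exceptional divisors and the strict transform of $\Delta$. Write
\[
\mu^*(K_X+\Delta+X_0)=K_Y+S+\sum_i(1-a_i)G_i,\qquad \mu^*X_0=S+\sum_im_iG_i.
\]
Then $a_i>0$ and $m_i\ge0$ for all $i$.

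\begin{defn}
We set $\gamma(\mu)=\min\big(\{1\}\cup\{a_i/m_i\mid m_i>0\}\big)$.
\end{defn}

This is the number defined in the introduction.

\begin{thm}\label{t-lift}
In Setup~\ref{setup}, let $v=\ord_E$ for a prime divisor $E$ over $X_0$, and put $A=A_{X_0,\Delta_0}(v)$. Let $\gamma$ and $\rho$ be rational numbers with $0<\gamma<\gamma(\mu)$ and $\gamma\rho>A$. There is a divisorial valuation $u$ on $X$, with the same center as $v$, that has the following properties.
\begin{enumerate}
\item $u(t)=\rho$ and $A_{X,\Delta+X_0}(u)=A$.
\item $u(s)\le v(s|_{X_0})$ for every section $s$ of a line bundle on $X$.
\item Let $L$ be a line bundle that is nef over $Z$, and let $\varepsilon\in(0,1)$ be rational with $\varepsilon L-K_X-\Delta$ ample over $Z$. If $\bar s\in H^0(X_0,L|_{X_0})$ satisfies
\[
\varepsilon\, v(\bar s)\le\gamma\rho-A,
\]
then $\bar s$ has a lift $s\in H^0(X,L)$ with $u(s)=v(\bar s)$.
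\end{enumerate}
\end{thm}

We keep this notation for the rest of the section.

\subsection{The valuations $u_\varphi$}
View $v$ as a valuation on $S$, and let $\eta\in S$ be its center. Choose an affine neighborhood $U_0\subset Y$ of $\eta$ with \'etale coordinates $x_0,\dots,x_n$, such that $S\cap U_0=(x_0=0)$ and each $G_i$ meeting $U_0$ is cut out by one of $x_1,\dots,x_n$. Put $\partial=\partial/\partial x_0$. Taylor expansion gives an injective ring homomorphism
\[
\cO_{Y,\eta}\longrightarrow\cO_{S,\eta}[[x_0]],\qquad g\longmapsto\sum_{j\ge0}g_jx_0^j,\qquad g_j=\frac{1}{j!}(\partial^jg)|_S.
\]
For $\varphi\in\Q_{>0}$, define
\begin{equation}\label{e-uphi}
u_\varphi(g)=\min_{j\ge0}\big(v(g_j)+j\varphi\big).
\end{equation}
We also set $\kappa=\sum_im_i\,v(G_i|_S)$.

\begin{lem}\label{l-uphi}
Formula \eqref{e-uphi} defines a divisorial valuation with center $\eta$ on $Y$. Moreover,
\[
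u_\varphi(t)=\varphi+\kappa,\qquad A_{X,\Delta+X_0}(u_\varphi)=A,\qquad \gamma\kappa\le A.
\]
\end{lem}

\begin{proof}
Let $S^\circ=S\cap U_0$. The coordinates give \'etale maps from $U_0$ and from $\bA^1\times S^\circ$ to $\bA^{n+1}$. Their fiber product $W$ is \'etale over both and contains a diagonal copy of $S^\circ$. The three varieties have the same completed local ring at the points corresponding to $\eta$. This identification is compatible with $\partial$, so it is given by Taylor expansion.

Let $S'\to S^\circ$ be a smooth model carrying $E$. On $\bA^1\times S^\circ$, formula \eqref{e-uphi} defines the monomial valuation with weights $\varphi$ and $1$ along $\{0\}\times S'$ and $\bA^1\times E$. It is divisorial, with center $(0,\eta)$ and log discrepancy $\varphi+A_S(v)$. Pull it back to $W$ at the diagonal point and restrict it to the function field of $Y$. By the identification of completions, the result is $u_\varphi$. \'Etale maps preserve divisorial valuations and their log discrepancies, so $u_\varphi$ is divisorial and $A_Y(u_\varphi)=\varphi+A_S(v)$.

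By the choice of coordinates, $u_\varphi(S)=\varphi$ and $u_\varphi(G_i)=v(G_i|_S)$. This gives $u_\varphi(t)=\varphi+\kappa$. It also gives, by adjunction,
\[
A_{X,\Delta+X_0}(u_\varphi)=A_S(v)-\sum_i(1-a_i)\,v(G_i|_S)=A.
\]
Since $(S,\sum_iG_i|_S)$ is lc, the middle term is at least $\sum_ia_i\,v(G_i|_S)\ge\gamma\kappa$.
\end{proof}

\subsection{Euler fields}
An \emph{Euler field} on an open set $U\subset Y$ is a section $\theta$ of $T_Y(-\log G)$ over $U$ such that
\[
\langle\theta,\omega\rangle|_S=\operatorname{Res}_S(\omega)
\]
for every local section $\omega$ of $\Omega^1_Y(\log G)$. Euler fields exist locally: we can take $x_0\partial$ in coordinates as above, and zero away from $S$. Two properties follow from the definition:
\begin{equation}\label{e-euler}
\theta(\cO_Y)\subset\cO_Y(-S),\qquad \theta-\theta'\in\cO_Y(-S)\cdot T_Y(-\log G)
\end{equation}
for any Euler fields $\theta,\theta'$. The first holds because $dg$ has no residue. The second holds because $\theta$ and $\theta'$ have the same restriction to $T_Y(-\log G)|_S$.

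\begin{lem}\label{l-loss}
Let $\xi$ be a section of $T_Y(-\log G)$ and $g\ne0$ a regular function on an open set $U$. For every prime divisor $F$ over $U$,
\[
\ord_F(\xi g)\ge\ord_F(g)-A_{Y,G}(F).
\]
\end{lem}

\begin{proof}
Let $\omega$ be a generator of $\cO_Y(K_Y+G)$ at the center of $F$. Then $\iota_\xi\omega$ is a section of $\Omega^n_Y(\log G)$, and
\[
\frac{\xi g}{g}\,\omega=\frac{dg}{g}\wedge\iota_\xi\omega.
\]
Pull back to a smooth model carrying $F$. At the generic point of $F$, both factors on the right are logarithmic forms, so their product has at most a simple pole. The order of $\omega$ along $F$ is $A_{Y,G}(F)-1$, and the inequality follows.
\end{proof}

Let $L$ and $\varepsilon$ be as in Theorem~\ref{t-lift}(3). After shrinking $U_0$, fix a generator $e_0$ of $\mu^*L$ on it, and use $e_0$ to regard sections as functions near $\eta$. Put $\theta_0=x_0\partial$. This operator multiplies the $j$-th Taylor coefficient by $j$, so it does not decrease $u_\varphi$.

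The next proposition is the key step. It says that $\theta_0$ acts on the initial forms of global sections.

\begin{prop}\label{p-euler}
Let $u=u_\varphi$, and let $\ell\ge0$ satisfy $\varepsilon\ell\le\gamma\,u(t)-A$. For every $s\in H^0(X,L)$ with $u(s)\ge\ell$, there is a section $s'\in H^0(X,L)$ such that
\[
s'|_{X_0}=0\qquad\text{and}\qquad u(s'-\theta_0s)>\ell.
\]
\end{prop}

\begin{proof}
We may assume $s\ne0$. Set
\[
\Gamma=(1-\varepsilon)\dv(s)+(1+\gamma)X_0.
\]
Since $X_0$ is principal, $L-K_X-\Delta-\Gamma\sim_\Q\varepsilon L-K_X-\Delta$ is ample over $Z$. Let $\cI$ be the sheaf of Lemma~\ref{l-vanishing}.

Extend $U_0$ to a finite affine cover $(U_\alpha)$ of $Y$, such that each $U_\alpha$ carries an Euler field $\theta_\alpha$ and a generator $e_\alpha$ of $\mu^*L$. Write $\mu^*s=g_\alpha e_\alpha$ and set $\sigma_\alpha=(\theta_\alpha g_\alpha)e_\alpha$.
\medskip

\noindent\emph{Claim}: $\sigma_\alpha-\sigma_\beta$ is a section of $\cI\otimes\mu^*L$ over $U_\alpha\cap U_\beta$.
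\medskip

If $e_\beta=we_\alpha$, then
\[
\sigma_\alpha-\sigma_\beta=c\,e_\alpha,\qquad c=(\theta_\alpha-\theta_\beta)g_\alpha+g_\alpha\frac{\theta_\beta w}{w}.
\]
Let $F$ be a prime divisor over $U_\alpha\cap U_\beta$. By \eqref{e-euler}, Lemma~\ref{l-loss} and $A_{Y,G}(F)\ge0$,
\[
\ord_F(c)\ge\ord_F(s)+\ord_F(S)-A_{Y,G}(F).
\]
On the other hand,
\[
A_{X,\Delta}(F)=A_{Y,G}(F)+\sum_ia_i\ord_F(G_i)+\ord_F(t).
\]
Add these, and use $1\ge\gamma(\mu)$ and $a_i\ge\gamma(\mu)m_i$. We obtain
\[
\ord_F(c)+A_{X,\Delta}(F)\ge\ord_F(s)+(1+\gamma(\mu))\ord_F(t).
\]
The right side exceeds $\ord_F(\Gamma)$ unless $\ord_F(s)=\ord_F(t)=0$. In that case $\ord_F(\Gamma)=0$, and the left side is positive because $c$ is regular and $(X,\Delta)$ is klt. This proves the claim.
\medskip

By Lemma~\ref{l-vanishing}, there are sections $h_\alpha$ of $\cI\otimes\mu^*L$ over $U_\alpha$ with $\sigma_\alpha-\sigma_\beta=h_\beta-h_\alpha$. The sections $\sigma_\alpha+h_\alpha$ glue to a rational section $s'$ of $L$.

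If $F$ is the strict transform of a prime divisor of $X$ and meets $U_\alpha$, then $\ord_F(h_\alpha)>-A_{X,\Delta}(F)\ge-1$. So $s'$ has no pole along any divisor of the normal variety $X$, and $s'\in H^0(X,L)$. For $F=S$ we get $\ord_S(h_\alpha)>\gamma>0$. Since $\sigma_\alpha$ also vanishes along $S$, we have $s'|_{X_0}=0$.

Finally, $s'-\theta_0s=h_0$ near $\eta$, and $A_{X,\Delta}(u)=A+u(t)$ by Lemma~\ref{l-uphi}. The definition of $\cI$ gives
\[
u(h_0)>u(\Gamma)-A-u(t)\ge(1-\varepsilon)\ell+\gamma\,u(t)-A\ge\ell.\qedhere
\]
\end{proof}

\subsection{Lifting sections}

\begin{proof}[Proof of Theorem~\ref{t-lift}]
Put $\varphi_0=\rho-\kappa$. It is positive, because $\gamma\kappa\le A<\gamma\rho$. We take $u=u_{\varphi_0}$. Part (1) is Lemma~\ref{l-uphi}, and (2) follows from the term $j=0$ in \eqref{e-uphi}.

For (3), let $\ell=v(\bar s)$, a nonnegative integer. Since $L-K_X-\Delta$ is ample over $Z$ and $X_0$ is principal, $H^1(X,L(-X_0))=0$ by \cite[Theorem 1-2-5]{KMM87}. Hence $\bar s$ has lifts. For a lift $s$ with Taylor coefficients $s_j$, set
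\[
\varphi(s)=\max\Big\{\varphi_0,\ \sup_{j\ge1}\frac{\ell-v(s_j)}{j}\Big\}.
\]
Each $v(s_j)$ is a nonnegative integer or $+\infty$. Only finitely many fractions $(\ell-a)/j$, with integers $a\ge0$ and $j\ge1$, exceed $\varphi_0$. So $\varphi(s)$ lies in a finite set of rational numbers that does not depend on $s$. Since $v(s_0)=\ell$, we have $u_{\varphi(s)}(s)=\ell$.

Choose a lift $s$ for which $\varphi:=\varphi(s)$ is minimal. It suffices to show that $\varphi=\varphi_0$. Suppose that $\varphi>\varphi_0$.

As $u_\varphi(t)\ge\rho$, Proposition~\ref{p-euler} applies to $u_\varphi$ and $\ell$. With its notation, define
\[
s^{(0)}=s,\qquad s^{(p)}=s^{(p-1)}-\tfrac1p\big(s^{(p-1)}\big)'\quad(p\ge1).
\]
By induction, each $s^{(p)}$ is a lift of $\bar s$ with $u_\varphi(s^{(p)})\ge\ell$, and
\begin{equation}\label{e-project}
u_\varphi\Big(s^{(p)}-\prod_{i=1}^p\Big(1-\frac{\theta_0}{i}\Big)s\Big)>\ell.
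\end{equation}
Take $p\ge\ell/\varphi$. The operator in \eqref{e-project} kills the Taylor coefficients of index $1,\dots,p$, and $j\varphi>\ell$ for $j>p$. Therefore
\[
v\big(s^{(p)}_j\big)+j\varphi>\ell\qquad\text{for all }j\ge1.
\]
This means that $\varphi(s^{(p)})<\varphi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-extension}]
Choose a log resolution $\mu$ over a neighborhood of $b$ and a rational $\gamma\in(0,\gamma(\mu))$ with $\gamma\rho>A_{X_b,\Delta_b}(E)$. Shrink $C$ so that it is affine, $\mu$ is defined over it, and $b$ is a principal divisor. We are then in Setup~\ref{setup} with $Z=C$. For $f$-nef $L$, the divisor $\varepsilon L-K_X-\Delta$ is $f$-ample for every $\varepsilon>0$. So Theorem~\ref{t-lift}(3) applies to any nonzero $\bar s$ once $\varepsilon$ is small. The valuation $u$ depends on neither $L$ nor $\varepsilon$.
\end{proof}

\begin{rem}
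Let $R$ and $R_b$ be the section rings of an $f$-nef line bundle on $X$ and on $X_b$. By parts (2) and (3) of Theorem~\ref{t-lift}, the filtration of $R$ by $u$ induces exactly the filtration of $R_b$ by $\ord_E$. Hence $\gr_uR/(\operatorname{in}_u t)\cong\gr_{E}R_b$. In this sense the degeneration of $X_b$ defined by $E$ extends to a degeneration of the family, in which the base parameter has weight $\rho$.
\end{rem}

\section{The degree inequality}

\subsection{Bounding the thresholds}
We begin with a standard consequence of the Harder--Narasimhan filtration.

\begin{lem}\label{l-HN}
Let $\cE$ be a vector bundle of rank $N$ on a smooth projective curve $C$ of genus $g$, and let $P\in C$. There are integers $d_j$ and sections $\sigma_j\in H^0(C,\cE(d_jP))$, for $1\le j\le N$, that form a basis of the generic fiber and satisfy
\[
\sum_jd_j\le-\deg\cE+(2g+1)N.
\]
\end{lem}

\begin{proof}
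Let $0=\cE_0\subset\cE_1\subset\cdots$ be the Harder--Narasimhan filtration, and let $\mu_l$ be the slope of $\cE_l/\cE_{l-1}$. The bundle $\cE_l(\lceil2g-\mu_l\rceil P)$ has minimal slope at least $2g$, so it is globally generated. For each $l$, choose sections of it that map to a basis of the generic fiber of $\cE_l/\cE_{l-1}$. Now sum the inequalities $\lceil2g-\mu_l\rceil\le2g+1-\mu_l$ over all the chosen sections.
\end{proof}

\begin{thm}\label{t-general}
Let $f\colon(X,\Delta)\to C$ be a $\Q$-Gorenstein family of log Fano pairs over a smooth projective curve. Let $\delta_0$ be the minimum of $1$ and the stability threshold of the geometric generic fiber. Let $\nu$ be the smallest real number such that $-K_{X/C}-\Delta+\nu X_P$ is nef, where $P\in C$ is any point. Then, for every finite set $\Sigma\subset C$ of closed points,
\[
\sum_{b\in\Sigma}\gamma_b\left(\frac{\delta_0}{\delta(X_b,\Delta_b)}-1\right)\le\delta_0\,\lambda(f)+(1-\delta_0)\,\nu.
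\]
\end{thm}

\begin{proof}
Put $M=-K_{X/C}-\Delta$ and take $P\notin\Sigma$. For each $b\in\Sigma$, fix a local parameter $t_b$ and a prime divisor $E_b$ over $X_b$. Write $A_b=A_{X_b,\Delta_b}(E_b)$, and fix a rational number $\rho_b>A_b/\gamma_b$. Let $u_b$ be the valuation given by Theorem~\ref{t-extension}. Fix also rational numbers $\vartheta\in(0,\delta_0)$ and $a>\nu$. Since $M$ is $f$-ample, $M+aX_P$ is ample.
\medskip

\noindent\emph{Step 1: enlarging the direct image.}
For sufficiently divisible $m$, let $\cE_m=f_*\cO_X(mM)$, of rank $N_m$. The higher direct images vanish, so the fiber of $\cE_m$ at $b$ is $H^0(X_b,mM|_{X_b})$. By asymptotic Riemann--Roch,
\[
\lim_m\frac{\deg\cE_m}{mN_m}=\frac{(M^{n+1})}{(n+1)V}=-\lambda(f).
\]
For $b\in\Sigma$, choose a basis $(\bar s_{b,j})_j$ of $H^0(X_b,mM|_{X_b})$ whose orders $\ell_{b,j}=\ord_{E_b}(\bar s_{b,j})$ add up to $mN_mS_m(E_b)$. Theorem~\ref{t-extension} gives lifts $s_{b,j}$ with $u_b(s_{b,j})=\ell_{b,j}$. They form a basis of the stalk of $\cE_m$ at $b$.

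Let $\cE'_m\supset\cE_m$ be the vector bundle that agrees with $\cE_m$ away from $\Sigma$, and whose stalk at $b\in\Sigma$ has the basis
\[
t_b^{-\lfloor\ell_{b,j}/\rho_b\rfloor}s_{b,j},\qquad1\le j\le N_m.
\]
Since $u_b(t_b)=\rho_b$, the valuation $u_b$ is nonnegative on this stalk. Furthermore,
\begin{equation}\label{e-degree}
\deg\cE'_m\ge\deg\cE_m+\sum_{b\in\Sigma}\left(\frac{mN_mS_m(E_b)}{\rho_b}-N_m\right).
\end{equation}

\noindent\emph{Step 2: a divisor of small degree.}
Apply Lemma~\ref{l-HN} to $\cE'_m$. Regard $\sigma_j$ as a rational section of $\cO_X(mM+d_jX_P)$, and set
\[
D_m=\frac1{mN_m}\sum_j\dv(\sigma_j),\qquad q_m=\frac1{mN_m}\sum_jd_j.
\]
Then $D_m\sim_\Q M+q_mX_P$, and \eqref{e-degree} gives
\begin{equation}\label{e-qm}
\limsup_m q_m\le\lambda(f)-\sum_{b\in\Sigma}\frac{S(E_b)}{\rho_b}.
\end{equation}
The divisor $D_m$ is effective away from the fibers over $\Sigma$, and $u_b(D_m)\ge0$ for $b\in\Sigma$. Its restriction to the geometric generic fiber is of $m$-basis type. So by \eqref{e-delta}, $(X,\Delta+\vartheta D_m)$ is klt over the generic point of $C$ for $m\gg0$.
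\medskip

\noindent\emph{Step 3: the canonical bundle formula.}
By Bertini's theorem, there is an effective $\Q$-divisor $H\sim_\Q M+aX_P$ such that $(X,B)$ is klt over the generic point of $C$, where
\[
B=\Delta+\vartheta D_m+(1-\vartheta)H.
\]
We have $K_{X/C}+B\sim_\Q(\vartheta q_m+(1-\vartheta)a)X_P$. Let $\tau_c$ be as in Theorem~\ref{t-cbf}. If $c\notin\Sigma$, then $B$ is effective near $X_c$, so $\tau_c\le1$. If $b\in\Sigma$, then
\[
0\le A_{X,B+\tau_bX_b}(u_b)=A_b+(1-\tau_b)\rho_b-\vartheta\,u_b(D_m)-(1-\vartheta)\,u_b(H),
\]
so $1-\tau_b\ge-A_b/\rho_b$. Theorem~\ref{t-cbf} now gives
\[
\vartheta q_m+(1-\vartheta)a\ge-\sum_{b\in\Sigma}\frac{A_b}{\rho_b}.
\]
Letting $m\to\infty$ and using \eqref{e-qm}, we get
\[
\sum_{b\in\Sigma}\frac{\vartheta S(E_b)-A_b}{\rho_b}\le\vartheta\lambda(f)+(1-\vartheta)a.
\]
Let $\rho_b\to A_b/\gamma_b$, $\vartheta\to\delta_0$ and $a\to\nu$. Then
\[
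\sum_{b\in\Sigma}\gamma_b\left(\delta_0\frac{S(E_b)}{A_b}-1\right)\le\delta_0\lambda(f)+(1-\delta_0)\nu.
\]
Taking the supremum over the divisors $E_b$ and applying \eqref{e-delta} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Apply Theorem~\ref{t-general}, with $\delta_0=1$, to finite sets of points with K-unstable fiber.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-smooth}]
If $X_b$ is smooth, the identity is a log resolution over a neighborhood of $b$, so $\gamma_b=1$. All the terms in Theorem~\ref{t-main} are positive, and the inequality follows. Smooth Fano varieties of dimension $n$ are bounded \cite{KoMM92}, and $\min\{\delta,1\}$ is constructible in families \cite[Theorem 1.1]{BLX22}. Hence $\delta^{-1}-1$ takes only finitely many positive values on them. Let $c(n)$ be the inverse of the smallest one, or $0$ if there are none.
\end{proof}

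\begin{proof}[Proof of Corollary~\ref{c-bounded}]
Theorem~\ref{t-main} gives $\lambda(f)\ge0$ and $\gamma_b(\delta(X_b,\Delta_b)^{-1}-1)\le\lambda(f)$, which is the first assertion. For the second, the inequality $\alpha\ge\delta/(n+1)$ of \cite{BJ20} gives
\[
\alpha(X_b)\ge\frac1{(n+1)(1+\Lambda)}.
\]
By \cite{Jia20}, $n$-dimensional $\Q$-Fano varieties whose volume and $\alpha$-invariant are bounded below by positive constants form a bounded family.
\end{proof}

\subsection{Cases of equality}\label{ss-equality}
In the next examples the general fiber is rational homogeneous, hence K-semistable. In each one we show that the left side of Theorem~\ref{t-main} is at least $\lambda(f)$, which forces equality.

\begin{exmp}[Quadrics]\label{ex-quadric}
Let $X\subset\bP^{n+1}\times\bP^1$ be a general divisor of bidegree $(2,1)$, with $n\ge2$. Write $H$ and $F$ for the two hyperplane classes. Then $-K_{X/\bP^1}=nH-F$, $V=2n^n$, and
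\[
(nH-F)^{n+1}(2H+F)=-(n+2)n^n.
\]
So $\lambda(f)=\frac{n+2}{2(n+1)}$.

There are $n+2$ singular fibers, each a cone over a smooth quadric. The exceptional divisor $E$ of the blowup of the vertex has $A_{X_b}(E)=n-1$, and $\vol(-K_{X_b}-xE)=2(n^n-x^n)$ for $0\le x\le n$. Thus $S(E)=n^2/(n+1)$ and
\[
\delta(X_b)^{-1}-1\ge\frac1{n^2-1}.
\]
Blowing up the vertex in the smooth variety $X$ is a log resolution with $a_1=n-1$ and $m_1=2$. So $\gamma_b\ge\min\{1,\frac{n-1}2\}$. For $n=2$ and $n=3$, each singular fiber contributes at least $\frac1{2(n+1)}$, and equality holds.

Replacing $X$ by $X\times\bP^l$ changes neither $\lambda(f)$ nor these lower bounds. Starting from $n=3$, we obtain equality with $\gamma_b=1$ in every relative dimension at least three.
\end{exmp}

\begin{exmp}[The degeneration of $\bP^2$ to $\bP(1,1,4)$]
Consider the $\bP(1,1,1,2)$-bundle over $\bP^1$ with fiber class $F$, coordinates $x,y,z$ of class $H$, and a coordinate $w$ of class $2H-F$. Then $H^3F=\frac12$ and $H^4=\frac14$. Let $t$ be a section of $\cO_{\bP^1}(1)$ vanishing at $0$, and let
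\[
X=(xz-y^2=tw).
\]
The fiber $X_0$ is $\bP(1,1,4)$, and the other fibers are $\bP^2$. We have $-K_{X/\bP^1}=3H-F$ and $(3H-F)^3\cdot2H=-\frac{27}2$, so $\lambda(f)=\frac12$.

The $(-4)$-curve $E$ over $X_0$ has log discrepancy $\frac12$, and $S(E)=\frac19\int_0^{3/2}(9-4r^2)\,dr=1$. Hence $\delta(X_0)^{-1}-1\ge1$. Near its singular point, $X$ is $\bA^3/\{\pm1\}$ with $t=xz-y^2$. Blowing up this point is a log resolution with $a_1=\frac12$ and $m_1=1$, so $\gamma_0\ge\frac12$. Equality holds again. Without the factor $\gamma_0$, Theorem~\ref{t-main} would fail here.
\end{exmp}

\begin{rem}
The restriction $\gamma\le1$ enters through \eqref{e-euler}: two Euler fields need only agree along $S$ itself, and not on a thickening of $S$. In Example~\ref{ex-quadric} with $n\ge4$, the lower bounds found there would add up to $\lambda(f)$ with the weight $\frac{n-1}2$ in place of $1$. Our argument does not give weights larger than one.
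\end{rem}

\appendix
\section{Normalized volumes}\label{s-local}

Let $x\in(X,\Delta)$ be a klt singularity of dimension $d$, and let $u$ be a divisorial valuation centered at $x$. Put $\fa_\ell(u)=\{g\in\cO_{X,x}\mid u(g)\ge\ell\}$ and
\[
\vol(u)=\lim_{\ell\to\infty}\frac{d!}{\ell^d}\operatorname{length}\big(\cO_{X,x}/\fa_\ell(u)\big).
\]
The normalized volume of the singularity \cite{Li18} is
\[
\hvol(x,X,\Delta)=\inf_uA_{X,\Delta}(u)^d\vol(u).
\]
By \cite{LX20}, the infimum may be taken over the valuations $\ord_E$ centered at $x$.

\begin{proof}[Proof of Theorem~\ref{t-local}]
Fix a rational $\gamma\in(0,\gamma_x)$. Shrink $X$ so that it is affine, $X_0=\dv(t)$, and there is a log resolution $\mu$ with $\gamma(\mu)>\gamma$. We are in Setup~\ref{setup} with $Z=X$.

Let $v=\ord_E$ be centered at $x\in X_0$, let $A=A_{X_0,\Delta_0}(v)$, and let $\rho>A/\gamma$ be rational. Let $u$ be the valuation of Theorem~\ref{t-lift}. We apply that theorem with $L=\cO_X$, for which any $\varepsilon$ is allowed. It shows that the image of $\fa_\ell(u)$ in $\cO_{X_0,x}$ is $\fa_\ell(v)$ for all $\ell$. Filtering by powers of $t$, we get
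\[
\operatorname{length}\big(\cO_{X,x}/\fa_\ell(u)\big)=\sum_{j\ge0}\operatorname{length}\big(\cO_{X_0,x}/\fa_{\ell-j\rho}(v)\big).
\]
Hence $\vol(u)=\vol(v)/\rho$. Since $A_{X,\Delta}(u)=A+\rho$,
\[
\hvol(x,X,\Delta)\le\frac{(A+\rho)^{n+1}}{\rho}\vol(v).
\]
Letting $\rho\to A/\gamma$ gives
\[
\hvol(x,X,\Delta)\le\frac{(1+\gamma)^{n+1}}{\gamma^n}\,A^n\vol(v).
\]
Now take the infimum over $v$ and let $\gamma\to\gamma_x$.
\end{proof}

\begin{rem}
Theorem~\ref{t-local} is an equality in three of the examples of Section~\ref{ss-equality}. For the surface node, the threefold node and the singular point of $\bP(1,1,4)$, the total spaces have normalized volumes $27$, $256$ and $\frac{27}2$. With $\gamma=\frac12$, $1$ and $\frac12$, the lower bounds are $2$, $16$ and $1$. In each case the blowup of the singular point of the fiber attains the bound.
\end{rem}

\end{document}
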